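\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}[theorem]{{\sc Definition}}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[A direct solution of the inverse problem]{A direct solution of the inverse problem for rough controlled differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailleul and Diehl showed that the driver of a rough differential equation can be recovered from the flow at finitely many points exactly when a matrix of vector fields and brackets has full column rank. We prove this theorem with a few lines of linear algebra, by writing down a reconstruction map that is a polynomial of degree two.
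\end{abstract}

\maketitle

%------------------------%
\section{Introduction}
%------------------------%

A control $X$ with values in $\R^\ell$ acts on a system with state space $\R^d$ through an equation
\begin{equation}
\label{EqControlled}
dy_t = V_i(y_t)\,dX^i_t,
\end{equation}
where repeated indices are summed. In the \emph{inverse problem} the vector fields $V_i$ are known, some solutions are observed, and the control is to be found. When $X$ is only $\alpha$-H\"older, with $\frac13<\alpha\le\frac12$, the equation is understood in the sense of Lyons \cite{Lyons}. The unknown is then a rough path $(X,\bbX)$, whose second level stands for the iterated integrals of $X$. Bailleul and Diehl \cite{BD} proved that both levels can be recovered from the solutions issued from finitely many points if and only if the fields $V_i$ and their brackets $[V_j,V_k]$, $j<k$, satisfy a rank condition.

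They gave two proofs that the condition is sufficient, and we know of no other. Both approximate the flow by a nonlinear function of the increment and the area of the control. This function is the time one map of an ordinary differential equation in the first proof, and a Taylor polynomial in the second. It is then inverted by solving a minimization problem. That requires a quantitative injectivity estimate on a small ball \cite[Lemmas 11--13]{BD}, a restriction to times for which the unknown lies in the ball, and an error analysis of the minimizers.

\medskip

The point of this note is that \emph{no nonlinear map has to be inverted}. We start from the same Taylor expansion as the second proof in \cite{BD}. Over a time interval of length $h$ it is accurate to order $h^{3\alpha}$, and its only nonlinear term is the tensor square of the increment of $X$. Since this increment has size $h^\alpha$, knowing it to order $h^{2\alpha}$ gives its square to order $h^{3\alpha}$. But accuracy $h^{2\alpha}$ is what one gets by ignoring the nonlinear term. It is therefore enough to solve the same linear system twice.

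The device is an old one: it is the first step in the reversion of a power series, or one step of Newton's method with a frozen derivative. The count $\alpha+2\alpha=3\alpha$ is also familiar from Gubinelli's controlled paths \cite{Gubinelli}. Our contribution is to see that this single step proves sufficiency. For necessity we keep the idea of \cite{BD}, which is to drive the system in a direction that it cannot see, and we check it directly on the definition of a solution.

Later works have treated neighbouring questions. Morrish, Papamarkou, Papavasiliou and Zhao \cite{MPPZ} construct a driver matching a single observed trajectory, and compute it by iterative methods that include Newton's. Gl\"uckstad, Mu\c{c}a Cirone and Teichmann \cite{GMT} recover signature coefficients of a path of bounded variation, using Taylor expansions and the linear independence of iterated vector fields. We use none of their results, and no result of \cite{BD}.

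\medskip

Section \ref{SectionRDE} fixes the notation and section \ref{SectionInverse} states the theorem. The proof is in section \ref{SectionProof}, and section \ref{SectionExamples} computes the reconstruction map for two mechanical systems. The only estimate we need is Davie's bound on the Taylor remainder. A bound of this kind is also the starting point of both earlier proofs; we reprove it in the appendix for completeness.

%-------------------------------------------------%
\section{Rough controlled differential equations}
\label{SectionRDE}
%-------------------------------------------------%

Throughout, $\alpha\in\big(\frac13,\frac12\big]$ is fixed, times satisfy $0\le s\le t\le 1$, and we write
$$
h:=t-s,\qquad X_{ts}:=X_t-X_s.
$$

\begin{defn}
A \textbf{weak geometric $\alpha$-H\"older rough path} $\bfX$ is given by a path $X:[0,1]\to\R^\ell$ and matrices $\bbX_{ts}\in\R^{\ell\times\ell}$ such that
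$$
\|\bfX\| := \sup_{s<t}\frac{|X_{ts}|}{h^{\alpha}} + \sup_{s<t}\frac{|\bbX_{ts}|}{h^{2\alpha}} <\infty,
$$
Chen's relation $\bbX_{ts}-\bbX_{tr}-\bbX_{rs}=X_{rs}\otimes X_{tr}$ holds for $s\le r\le t$, and
\begin{equation}
\label{EqSplit}
\bbX_{ts}=\bbA_{ts}+\bbS_{ts},\qquad \text{with $\bbA_{ts}$ antisymmetric and } \bbS_{ts}:=\tfrac12\,X_{ts}\otimes X_{ts}.
\end{equation}
\end{defn}

We call these simply rough paths, and set $\bfX_{ts}:=(X_{ts},\bbX_{ts})$. Let $\sfV=(V_1,\dots,V_\ell)$ be vector fields on $\R^d$ of class $\Lip^3$, that is, of class $\mathcal{C}^2_b$ with Lipschitz second derivatives. Put $V_jV_k:=(DV_k)V_j$, so that $[V_j,V_k]=V_jV_k-V_kV_j$. As in \cite{BD}, solutions are understood in the sense of Davie \cite{Davie}.

\begin{defn}
\label{DefnSolution}
A path $y$, defined on a subinterval of $[0,1]$, is a \textbf{solution} of equation \eqref{EqControlled} driven by $\bfX$ if the remainder
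$$
R_{ts}:=y_t-y_s-X^i_{ts}\,V_i(y_s)-\bbX^{jk}_{ts}\,V_jV_k(y_s)
$$
satisfies $\sup_{s<t}|R_{ts}|/h^{3\alpha}<\infty$.
\end{defn}

For each time $s$ and each $y\in\R^d$ there is exactly one solution on $[s,1]$ that starts from $y$; see \cite[Section 3]{Davie} or \cite[Chapter 8]{FH}. Its value at time $t$ is denoted by $\varphi_{ts}(y)$. \emph{Davie's bound} says that the supremum in Definition \ref{DefnSolution} is controlled by the size of the driver: if $\|\bfX\|\le K$, then
\begin{equation}
\label{EqDavie}
\Big|\varphi_{ts}(y)-y-X^i_{ts}\,V_i(y)-\bbX^{jk}_{ts}\,V_jV_k(y)\Big|\le C\,h^{3\alpha},
\end{equation}
where $C$ depends only on $\alpha$, $\sfV$ and $K$.

%---------------------------------%
\section{The inverse problem}
\label{SectionInverse}
%---------------------------------%

The observer chooses starting points $x=(x_1,\dots,x_c)\in\R^{cd}$ and records
$$
z_{ts}:=\big(\varphi_{ts}(x_1),\dots,\varphi_{ts}(x_c)\big)\in\R^{cd}.
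$$

\begin{defn}[{\cite[Definition 4]{BD}}]
\label{DefnReconstruction}
The family $\sfV$ has the \textbf{reconstruction property} if there are points $x_1,\dots,x_c$, an exponent $a>1$ and a map $\mcX:\R^{cd}\to\R^\ell\oplus\R^{\ell\times\ell}$ for which the following holds. For each $K>0$ there is a constant $C_K$ such that
\begin{equation}
\label{EqReconstruction}
\big|\mcX(z_{ts})-\bfX_{ts}\big|\le C_K\,h^a
\end{equation}
for every rough path with $\|\bfX\|\le K$, and all $s\le t$ with $h$ small enough.
\end{defn}

Set $m:=\ell(\ell+1)/2$. For $y\in\R^d$, let $\sfM(y)$ be the $d\times m$ matrix
$$
\sfM(y):=\Big(V_1(y)\ \ \cdots\ \ V_\ell(y)\ \ \ [V_1,V_2](y)\ \ \cdots\ \ [V_{\ell-1},V_\ell](y)\Big),
$$
with one bracket for each pair $j<k$. Stacking $\sfM(x_1),\dots,\sfM(x_c)$ gives the \textbf{reconstruction matrix} $\sfM$, of size $cd\times m$.

\begin{theorem}[Reconstruction, {\cite[Theorem 6]{BD}}]
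\label{ThmReconstruction}
A family $\sfV$ of $\Lip^3$ vector fields has the reconstruction property if and only if $\sfM$ has rank $m$ for some integer $c$ and some points $x_1,\dots,x_c$. One can then take $a=3\alpha$.
\end{theorem}

The method can already be seen in dimension one. Take $d=\ell=c=1$ and $x=1$, with $V_1(y)=y$ near $1$. By \eqref{EqDavie}, the observed displacement $\xi=z_{ts}-1$ equals $X_{ts}+\frac12X_{ts}^2$ up to an error of order $h^{3\alpha}$. So $\xi$ gives $X_{ts}$ only to order $h^{2\alpha}$, which is not enough as $2\alpha\le1$. However $\xi^2$ gives $X_{ts}^2$ to order $h^{3\alpha}$, and hence $\xi-\frac12\xi^2$ gives $X_{ts}$ to order $h^{3\alpha}$. These are the first two terms of $\log(1+\xi)$.

%--------------------------------------%
\section{Proof of the reconstruction theorem}
\label{SectionProof}
%--------------------------------------%

\subsection{The proof}

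We view $\R^m$ as the space of pairs $(u,A)\in\R^\ell\oplus\R^{\ell\times\ell}$ with $A$ antisymmetric, with coordinates $u^i$ and $A^{jk}$, $j<k$. By antisymmetry,
\begin{equation}
\label{EqM}
\sfM(y)(u,A)=u^i\,V_i(y)+A^{jk}\,V_jV_k(y),
\end{equation}
where the last sum runs over all $j$ and $k$. The constants in the terms $O(\cdot)$ below are uniform over $0\le s\le t\le1$ and over rough paths with $\|\bfX\|\le K$.

\begin{proof}[Proof of Theorem \ref{ThmReconstruction}]
\textbf{Sufficiency.}
Define a linear map $\sfN:\R^{\ell\times\ell}\to\R^{cd}$ by $\sfN S:=\big(S^{jk}\,V_jV_k(x_p)\big)_{1\le p\le c}$. By \eqref{EqSplit} and \eqref{EqM}, the expansion \eqref{EqDavie} at the points $x_1,\dots,x_c$ reads
$$
z_{ts}-x=\sfM(X_{ts},\bbA_{ts})+\sfN\bbS_{ts}+O(h^{3\alpha}).
$$
Having rank $m$, the matrix $\sfM$ has a left inverse $\sfL$, and so
\begin{equation}
\label{EqLinear}
(X_{ts},\bbA_{ts})=\sfL\big(z_{ts}-x-\sfN\bbS_{ts}\big)+O(h^{3\alpha}).
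\end{equation}
Let $\xi(z)\in\R^\ell$ consist of the first $\ell$ coordinates of $\sfL(z-x)$, and put $S(z):=\frac12\,\xi(z)\otimes\xi(z)$. As $\bbS_{ts}=O(h^{2\alpha})$, equation \eqref{EqLinear} shows that $e:=\xi(z_{ts})-X_{ts}$ is $O(h^{2\alpha})$. As $X_{ts}=O(h^\alpha)$, it follows that
$$
S(z_{ts})-\bbS_{ts}=\tfrac12\big(X_{ts}\otimes e+e\otimes X_{ts}+e\otimes e\big)=O(h^{3\alpha}).
$$
We may thus replace $\bbS_{ts}$ by $S(z_{ts})$, both in \eqref{EqLinear} and in $\bfX_{ts}=(X_{ts},\bbA_{ts})+(0,\bbS_{ts})$. This says that the map
\begin{equation}
\label{EqFormula}
\boxed{\ \mcX(z):=\sfL\big(z-x-\sfN S(z)\big)+\big(0,S(z)\big)\ }
\end{equation}
satisfies $\mcX(z_{ts})=\bfX_{ts}+O(h^{3\alpha})$, which is \eqref{EqReconstruction} with $a=3\alpha>1$.

\medskip

\textbf{Necessity.}
Suppose that no choice of points gives rank $m$. The rows of the matrices $\sfM(y)$, $y\in\R^d$, do not span $\R^m$, since otherwise $m$ of them would, and the corresponding points would give rank $m$. So some $v=(u,A)\neq0$ satisfies $\sfM(y)v=0$ for all $y$. Set
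$$
X_t:=tu,\qquad \bbX_{ts}:=hA+\tfrac12h^2\,u\otimes u.
$$
This is a rough path: its norm is finite because $2\alpha\le1$, and Chen's relation is the identity $\frac12\big((t-s)^2-(t-r)^2-(r-s)^2\big)=(r-s)(t-r)$. By \eqref{EqM},
$$
X^i_{ts}\,V_i(y)+\bbX^{jk}_{ts}\,V_jV_k(y)=h\,\sfM(y)v+O(h^2)=O(h^2).
$$
Since $3\alpha\le2$, every constant path is a solution. Hence $z_{ts}=x$ at all times, whichever points are observed. As $\bfX_{ts}=hv+O(h^2)$, inequality \eqref{EqReconstruction} with any $a>1$ would give $\mcX(x)=hv+o(h)$ as $h\to0$. The left side does not depend on $h$, so $v=0$, a contradiction.
\end{proof}

\begin{remarks}
\textbf{1.} The proof gives slightly more than was asked. The map \eqref{EqFormula} is a polynomial of degree two, which depends only on the values of the $V_i$ and $DV_i$ at the points $x_p$. Inequality \eqref{EqReconstruction} holds for \emph{all} $0\le s\le t\le1$, so there is no smallness threshold depending on the unknown driver, as there is in \cite[Remarks 8]{BD}. Measurement errors of order $h^{3\alpha}$ in $z_{ts}$ do no harm, since they leave \eqref{EqLinear} unchanged.

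\smallskip

\noindent\textbf{2.} The driver used for necessity is that of \cite{BD}, with the term $\frac12h^2\,u\otimes u$ added. Chen's relation requires this term when $u\ne0$.
\end{remarks}

\subsection{The reconstruction algorithm}

Compute $\sfN$ and a left inverse of $\sfM$ once, for instance $\sfL=(\sfM^{T}\sfM)^{-1}\sfM^{T}$. Each observation $z$ is then processed as follows.

\begin{enumerate}
\item Take the first $\ell$ coordinates $\xi$ of $\sfL(z-x)$, and form $S=\frac12\,\xi\otimes\xi$.
\item Compute $(u,A)=\sfL(z-x-\sfN S)$, and return $(u,A+S)$.
\end{enumerate}

%------------------%
\section{Examples}
\label{SectionExamples}
%------------------%

Both systems below are taken from \cite{BD}, and one starting point suffices for each.

\subsection{Rolling ball}

The state is a $3\times3$ matrix $g$, and $V_i(g)=A_ig$, with $A_1=E_{13}-E_{31}$ and $A_2=E_{12}-E_{21}$ in terms of the elementary matrices. (We cut the fields off away from the orthogonal group to make them bounded.) At $x=\mathrm{Id}$ the columns of $\sfM$ are $A_1$, $A_2$ and $A_2A_1-A_1A_2=E_{32}-E_{23}$, which form a basis of the antisymmetric matrices. Let $\sfL$ send a matrix to the coordinates of its antisymmetric part in this basis. For symmetric $S$ the matrix $\sfN S=S^{jk}A_kA_j$ is symmetric, so $\sfL\sfN S=0$. With $z=z_{ts}$, we get
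$$
\big(X^1_{ts},X^2_{ts},\bbA^{12}_{ts}\big)=\tfrac12\big(z^{13}-z^{31},\ z^{12}-z^{21},\ z^{32}-z^{23}\big)+O(h^{3\alpha}).
$$
No matrix logarithm is needed.

\subsection{Unicycle}

Here $V_1(y)=(\cos y^3,\sin y^3,0)$ and $V_2(y)=(0,0,1)$. At $x=0$ we have $V_2V_1=(0,1,0)$, and the other $V_jV_k$ vanish. Thus $\sfL z=(z^1,z^3,-z^2)$ and $\sfN S=(0,S^{21},0)$, and formula \eqref{EqFormula} becomes
$$
\mcX(z)=\left(\begin{pmatrix}z^1\\ z^3\end{pmatrix},\ \begin{pmatrix}\frac12(z^1)^2 & z^1z^3-z^2\\[2pt] z^2 & \frac12(z^3)^2\end{pmatrix}\right).
$$

%------------------%
\section{Appendix}
%------------------%

We derive \eqref{EqDavie} from Definition \ref{DefnSolution}. The argument is Davie's halving argument \cite[Lemma 3.4 and Remark 3]{Davie}, written in continuous time. It has nothing to do with the rank condition.

\begin{proof}[Proof of \eqref{EqDavie}]
Let $y$ be a solution and let $\|\bfX\|\le K$. Constants $C$ depend only on $\alpha$, $\sfV$ and $K$. If $r$ is the midpoint of $[s,t]$, Chen's relation gives
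\begin{align*}
R_{ts}-R_{tr}-R_{rs}
&=\Big(V_k(y_r)-V_k(y_s)-X^j_{rs}\,V_jV_k(y_s)\Big)X^k_{tr}\\
&\qquad+\Big(V_jV_k(y_r)-V_jV_k(y_s)\Big)\bbX^{jk}_{tr}.
\end{align*}
The point $w:=y_s+X^j_{rs}V_j(y_s)$ satisfies $|w-y_s|\le Ch^\alpha$ and $|y_r-w|\le Ch^{2\alpha}+|R_{rs}|$. By Taylor's formula,
$$
\big|V_k(w)-V_k(y_s)-X^j_{rs}\,V_jV_k(y_s)\big|\le Ch^{2\alpha}.
$$
As $V_k$ and $V_jV_k$ are Lipschitz, the two large parentheses are bounded by $C(h^{2\alpha}+|R_{rs}|)$ and $C(h^{\alpha}+|R_{rs}|)$ respectively. Hence
$$
|R_{ts}|\le|R_{tr}|+(1+Ch^\alpha)\,|R_{rs}|+Ch^{3\alpha}.
$$
Let $\rho_n$ be the supremum of $|R_{ts}|/h^{3\alpha}$ over $0<h\le2^{-n}$. It is finite by Definition \ref{DefnSolution}, and the last inequality yields
$$
\rho_n\le\big(2^{1-3\alpha}+C2^{-n\alpha}\big)\rho_{n+1}+C,\qquad n\ge0.
$$
Since $3\alpha>1$, the factor in front of $\rho_{n+1}$ takes a value $\theta<1$ at some $n=n_0$ depending only on $\alpha$ and $C$. As $\rho_{n_0+1}\le\rho_{n_0}$, we get $\rho_{n_0}\le C/(1-\theta)$. Using the recursion $n_0$ more times bounds $\rho_0$ in terms of $\alpha$, $\sfV$ and $K$. Applied to the solution started at time $s$ from a given point, this is \eqref{EqDavie}.
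\end{proof}

\begin{thebibliography}{9}

\bibitem{BD}
Bailleul, I. and Diehl, J.,
\newblock The inverse problem for rough controlled differential equations.
\newblock {\em SIAM J. Control Optim.}, 53(5), 2015. All references are to the version arXiv:1407.2768.

\bibitem{Davie}
Davie, A.M.,
\newblock Differential equations driven by rough paths: an approach via discrete approximation.
\newblock {\em Appl. Math. Res. Express}, 2007. Numbering as in arXiv:0710.0772.

\bibitem{FH}
Friz, P. and Hairer, M.,
\newblock A Course on Rough Paths.
\newblock {\em Springer}, 2014.

\bibitem{GMT}
Gl\"uckstad, M., Mu\c{c}a Cirone, N. and Teichmann, J.,
\newblock Signature reconstruction from randomized signatures.
\newblock arXiv:2502.03163, 2025.

\bibitem{Gubinelli}
Gubinelli, M.,
\newblock Controlling rough paths.
\newblock {\em J. Funct. Anal.}, 216(1):86--140, 2004.

\bibitem{Lyons}
Lyons, T.,
\newblock Differential equations driven by rough signals.
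\newblock {\em Rev. Mat. Iberoamericana}, 14(2):215--310, 1998.

\bibitem{MPPZ}
Morrish, T., Papamarkou, T., Papavasiliou, A. and Zhao, Y.,
\newblock The inverse problem for single trajectories of rough differential equations.
\newblock arXiv:2201.10300.

\end{thebibliography}

\end{document}
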